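\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\cU}{{\mathcal{U}}}
\DeclareMathOperator{\md}{md}

\begin{document}

\title{Displaceability and the minimal discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an obstruction to displaceable exact contact embeddings that applies to contact forms with mean indices of both signs. It shows that a $\Q$-Gorenstein isolated singularity whose link has such an embedding is terminal, and that the cohomology of the filling determines its minimal discrepancy. As an application, no link of a singular point has such an embedding if the point is an isolated complete intersection or a normal surface singularity.
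\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,\xi)$ be a closed connected contact manifold of dimension $2n-1\geq 3$. An \emph{exact contact embedding} realizes $\Sigma$ as the boundary of a compact domain $W$, the \emph{filling}, in an exact symplectic manifold $(V,\lambda)$, in such a way that $\lambda|_\Sigma$ differs from a contact form for $\xi$ by an exact form. It is \emph{displaceable} if some Hamiltonian isotopy of $V$ moves $\Sigma$ off itself. The target $V$ is always assumed to be convex, that is, exhausted by Liouville domains. We assume nothing about $c_1(V)$.

We write $T(\gamma)$ for the period and $\Delta(\gamma)$ for the mean index of a closed, possibly multiply covered, Reeb orbit $\gamma$. The mean index is well defined if $c_1(\xi)$ and $[\gamma]\in H_1(\Sigma;\Z)$ are torsion. A contact form is \emph{index-positive} if all mean indices are positive, and \emph{index-definite} if they are all positive or all negative.

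Frauenfelder, Schlenk and van Koert \cite[Theorem A]{FSK} considered simply-connected $\Sigma$ with a displaceable exact contact embedding into a target with $c_1(V)|_{\pi_2(V)}=0$. They proved that an index-definite contact form on $\Sigma$ is index-positive, and they computed the mean Euler characteristic of $W$. This excludes the non-trivial Brieskorn spheres of dimension at least $5$ with pairwise coprime exponents. By \cite{K,BO}, their formula for the mean Euler characteristic holds without index-definiteness. Index-positivity, however, needs some hypothesis, since the standard sphere carries contact forms with orbits of negative mean index. We obtain it from a hypothesis that makes no reference to signs.

\begin{definition}
A non-empty compact set $Z\subset\Sigma$ is a \emph{flat minimum} of the contact form $\alpha$, of period $T>0$, if an open neighborhood of $Z$ carries an $\R/\Z$-action that preserves $\alpha$ and whose generator $Y$ has the following properties. The function $f=\alpha(Y)$ satisfies $f\geq T$ and $f^{-1}(T)=Z$, and its Hessian vanishes at every point of $Z$.
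\end{definition}

Along $Z$ the field $Y$ is $T$ times the Reeb field $R$, so $Z$ is a union of closed Reeb orbits of period $T$. We say that $Z$ has mean index $\Delta$ if all these orbits do. The set $Z$ need not be a manifold. We say that $\alpha$ has \emph{discrete spectrum} if every bounded interval contains only finitely many periods.

\begin{thmA}
Assume that $(\Sigma,\xi)$ has a displaceable exact contact embedding and that $c_1(\xi)$ is torsion. Let $\alpha$ be a contact form for $\xi$ with discrete spectrum whose closed Reeb orbits are torsion in $H_1(\Sigma;\Z)$, and let $Z$ be a flat minimum of period $T$ and mean index $\Delta$.
\begin{itemize}
\item[{\rm (i)}] There is a constant $C$ such that for every sufficiently large power $k$ of $2$ some closed Reeb orbit $\gamma$ satisfies
$$
kT-C\leq T(\gamma)<kT,\qquad \Delta(\gamma)\leq k\Delta-1 .
$$
\item[{\rm (ii)}] If the ratio $\Delta(\gamma)/T(\gamma)$ attains its minimum on the orbits in $Z$, then $\alpha$ is index-positive.
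\end{itemize}
\end{thmA}

Our main examples are links. Let $(X,0)$ be a normal isolated singularity of complex dimension $n\geq2$, where smooth points are allowed. Its link $\Sigma$ carries the contact structure $\xi$ of complex tangencies. Choose a resolution $\widetilde X\to X$ that is an isomorphism away from $0$ and whose fibre over $0$ is a simple normal crossing divisor $E=\bigcup_i E_i$. Suppose that $c_1(\xi)$ is torsion. This holds for all $\Q$-Gorenstein singularities and for all surfaces. Then there are unique rational numbers $A_i$ with
\begin{equation}\label{e:disc}
c_1(K_{\widetilde X})=\sum_i (A_i-1)[E_i]
\end{equation}
in the rational cohomology of a small neighborhood of $E$, see \cite[Section 3]{M3}. The singularity is \emph{log terminal} if all $A_i>0$. In this case its \emph{minimal discrepancy} is $\md(X,0)=\min_i A_i-1$, and it is \emph{terminal} if $\md(X,0)>0$. By \cite[Corollary 5.17]{BFFU} a log terminal singularity in this sense is $\Q$-Gorenstein, so these are the usual notions.

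\begin{thmB}
Let $(X,0)$ be a normal isolated singularity of dimension $n\geq 2$ whose link $\Sigma$ has torsion first Chern class. Assume that $\Sigma$ has a displaceable exact contact embedding with filling $W$, and let $d$ be the largest integer with $H^d(W;\Q)\neq0$.
\begin{itemize}
\item[{\rm (i)}] The singularity is terminal, $\Sigma$ carries an index-positive contact form, $d$ is even, and
$$
\md(X,0)=n-1-\tfrac d2 .
$$
\item[{\rm (ii)}] If $\Sigma$ is a rational homology sphere, then $\md(X,0)=n-1$, as for a smooth point.
\end{itemize}
\end{thmB}

\begin{corC}
Let $(X,0)$ be a normal isolated singularity of dimension $n\geq2$ that is not smooth. If it is a complete intersection, a surface, or a $\Q$-Gorenstein threefold, then its link has no displaceable exact contact embedding. If it is a complete intersection and $n\geq3$, then moreover every Stein filling of the link has non-zero symplectic homology over $\Z_2$.
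\end{corC}

In particular, \cite[Corollary B]{FSK} holds for every Brieskorn manifold $\Sigma(a_0,\dots,a_n)$ with $n\geq2$ and all $a_i\geq2$, and without the hypothesis on $c_1(V)$. The latter answers one half of the first problem in \cite{FSK}.

The closest earlier results are the following. For special targets, Oancea and Viterbo \cite[Proposition 6.2]{OV} excluded contact embeddings of many hypersurface links into subcritical Stein manifolds, and Mark and Tosun \cite{MT} those of Brieskorn homology $3$-spheres into $\R^4$. Kwon and van Koert \cite{KvK} showed that the Milnor fibre has non-zero symplectic homology, but the filling of an embedding need not be the Milnor fibre. Zhou \cite{Z} proved that vanishing of symplectic homology passes from one topologically simple filling to all others if the boundary is asymptotically dynamically convex. He deduced that Brieskorn manifolds of dimension at least $5$ have no flexible filling. By McLean's work \cite{M3}, Zhou's theorem applies to links of terminal complete intersections, and we use it for that case. McLean also proved $\md(X,0)=n-1$ when the link is the standard contact sphere. Li and Zhou \cite{LZ} expressed the minimal discrepancy of a Fano cone singularity through the equivariant symplectic homology of a filling, and Proposition~\ref{p:fill}\,(ii) below is a version of their formula for all log terminal singularities.

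For weighted homogeneous singularities the Reeb flow can be taken periodic, so that all mean indices have the same sign. In that case much of Corollary~C can be assembled from \cite{FSK,LZ,Z}. The main new point is the treatment of arbitrary singularities that are not log terminal. There the numbers $A_i$, and with them the mean indices, have both signs in general.

\begin{remark}
In Theorem~B one cannot conclude that $X$ is smooth. Let $D$ be a smooth hyperplane section of the Grassmannian $\mathrm{Gr}(2,5)$ and let $X$ be the cone over $D$. Its link bounds $\mathrm{Gr}(2,5)\setminus D$, which is subcritical by \cite{BJ}, so the link is displaceable there. This filling is homotopy equivalent to $S^4$, and $D$ is Fano of index $4$. Thus $n=6$, $d=4$ and $\md(X,0)=3$, in agreement with the formula.
\end{remark}

The proof of Theorem~A plays three phenomena against each other. First, a flat minimum, traversed backwards, carries a local Floer class that is not nilpotent. For isolated orbits this is the behavior of symplectically degenerate maxima found by Ginzburg and G\"urel \cite{GG}, see also \cite{C}. Second, over $\Z_2$ squaring doubles the length of the action window in which a class is a cycle. This is an elementary form of the doubling in the work of Seidel \cite{Se} and Shelukhin \cite{Sh}. Third, if symplectic homology vanishes, then all classes die in bounded time, as in Ginzburg and Shon \cite{GS}. That bound was combined with arguments in positive characteristic, for a different purpose, in \cite{CGG}.

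Two questions remain open here.

\smallskip
1. Is the convexity of $V$ needed in Corollary~C? This is the other half of the first problem in \cite{FSK}.

\smallskip
2. Does the last assertion of Corollary~C hold for all Liouville fillings?

\section{Filtered and local Floer homology}\label{s:floer}

In this section $(W,\lambda)$ is a Liouville domain of dimension $2n$ with $c_1(W)$ torsion, and the contact form $\alpha=\lambda|_\Sigma$ on $\Sigma=\partial W$ has discrete spectrum. Coefficients are in $\Z_2$ unless stated otherwise. The facts collected in \ref{ss:conv} are standard, see \cite{V,R,CO}.

\subsection{Conventions}\label{ss:conv}
The completion $\widehat W$ contains $((0,\infty)\times\Sigma,r\alpha)$. We define $X_H$ by $\iota_{X_H}d\lambda=-dH$, and the action of a loop $x$ as $\int x^*\lambda-\int H(x)\,dt$. For $H=h(r)$ we have $X_H=h'(r)R$, and a $1$-periodic orbit on the level $r$ has action $rh'(r)-h(r)$.

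We trivialize a tensor power of the canonical bundle of $W$ and grade by the resulting rational Conley--Zehnder index, as in \cite[Section 4]{M3}. A critical point of Morse index $i$ of a $C^2$-small Hamiltonian has degree $n-i$. The differential lowers the action, and it lowers the degree by one.

We call $H=h(r)$ \emph{admissible} if it is constant for small $r$, has finitely many action values, and is linear for large $r$ with a positive slope that is not a period. The group $HF^{(a,b]}(H)$ is computed from those orbits of a small non-degenerate perturbation that arise from orbits of $H$ with action in $(a,b]$. We put $HF^{[b]}(H)=HF^{(b-\eta,b]}(H)$ for small $\eta>0$, and write $\bar x\in HF^{[b]}(H)$ for the image of $x\in HF^{(a,b]}(H)$. The mean index is continuous and differs from the Conley--Zehnder index by at most $n$, see \cite{SZ}. This gives:
\begin{itemize}
\item[(F)] If $HF^{(a,b]}_j(H)\neq0$, then $H$ has a $1$-periodic orbit with action in $(a,b]$ and mean index at least $j-n$.
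\end{itemize}

The filtered symplectic homology groups $SH^{(a,b]}(W)$, $0\leq a<b\leq\infty$, split according to free homotopy classes of loops in $W$. We write $SH^+=SH^{(0,\infty]}$ and $SH^{[T]}=SH^{(T-\eta,T]}$. The following hold with any coefficients.
\begin{itemize}
\item[(S1)] If $SH_j^{(a,b]}(W)$ is non-zero in some homotopy class, then this class contains a closed Reeb orbit $\gamma$ with $T(\gamma)\in(a,b]$ and $\Delta(\gamma)\leq j+n-1$.
\item[(S2)] Let $H=h(r)$ be admissible and convex, with $h'(r_0)=T$ and $h''(r_0)>0$. Then $SH^{[T]}(W)\cong HF^{[c]}(H)$ for $c=r_0T-h(r_0)$.
\item[(S3)] If $SH(W)=0$, then $SH^+_j(W)\cong H^{n+1-j}(W)$, and this group lies in the trivial homotopy class.
\end{itemize}
For (S1), approximate $\alpha$ by non-degenerate forms. An orbit of index $\mu$ then gives generators of degrees $\mu$ and $\mu+1$, and $\mu\geq\Delta-(n-1)$.

Let $P$ be the pair of pants, realized as a double cover of the cylinder $\R\times\R/\Z$ with one branch point. Let $\theta\colon P\to\R/\Z$ be the pull-back of the angular coordinate and put $\beta=d\theta$. The product $*\colon HF(H)\otimes HF(H)\to HF(2H)$ has degree $-n$ and counts solutions of a small perturbation of
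\begin{equation}\label{e:pants}
(du-X_H\otimes\beta)^{0,1}=0 .
\end{equation}
Since $H$ is autonomous and $\beta$ is closed, there is no curvature term. The energy of a solution is therefore the sum of the input actions minus the output action, up to an error that tends to zero with the perturbation. In particular there is a product $HF^{[b]}(H)\otimes HF^{[b]}(H)\to HF^{[2b]}(2H)$.

\subsection{Local Floer homology}
Let $H$ be autonomous with flow $\phi_H^t$. Let $N$ be a compact union of $1$-periodic orbits of action $c$. A compact neighborhood $\cU$ \emph{isolates} $N$ for $H$ if it contains no other fixed point of $\phi^1_H$.

In this case, for sufficiently small perturbations of $H$, no Floer cylinder of sufficiently small energy meets $\partial\cU$. If $\cU$ also isolates $N$ for $2H$, the same holds for solutions of \eqref{e:pants}. Indeed, exactness excludes bubbling, so a sequence of counterexamples would have a limit of energy zero, defined on $P$ or on a cylinder and passing through a point of $\partial\cU$. Such a limit solves $du=X_H\otimes\beta$, or its analogue on the cylinder. So this point is fixed by $\phi_H^1$ in the first case and by $\phi_H^2$ in the second, a contradiction.

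This confinement has the usual consequences, compare \cite{GG,M2,C}.
\begin{itemize}
\item[(L1)] The orbits and cylinders in $\cU$ define a group $HF(H,N)$ that depends only on the germ of $H$ along $N$. It is a direct summand of $HF^{[c]}(H)$.
\item[(L2)] If $\cU$ isolates $N$ for $2H$, the product restricts to a map $HF(H,N)\otimes HF(H,N)\to HF(2H,N)$ that counts solutions in $\cU$.
\item[(L3)] Continuation identifies these groups, and these products, along any path of autonomous Hamiltonians for which $N$ and $\cU$ keep the above properties.
\end{itemize}

\begin{lemma}\label{l:local}
Let $Z$ be a flat minimum of period $T$ and mean index $\Delta$. Let $H=h(r)$ with $h''(r_0)>0$, and put $N=\{r_0\}\times Z$.
\begin{itemize}
\item[{\rm (i)}] If $h'(r_0)=-T$, there are non-zero classes $s_k\in HF_{n-k\Delta}(kH,N)$, $k\geq1$, with $s_k*s_k=s_{2k}$.
\item[{\rm (ii)}] If $h'(r_0)=T$, then $HF_{\Delta-n+1}(H,N;\Q)\neq0$.
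\end{itemize}
\end{lemma}

\begin{proof}
Write $h'(r_0)=\pm T$. As in \cite{CFHW}, we untwist the orbits with the circle action $\psi_t$. On the symplectization this action is generated by $rf$, and it preserves $H$. Put
$$
G=H\mp rf=h_0(r)\mp r(f-T),\qquad h_0(r)=h(r)\mp Tr .
$$
The function $h_0$ has a non-degenerate minimum at $r_0$, and $\phi^k_G=\phi^k_H$ near $N$ for every integer $k$.

\smallskip
\textbf{Step 1: }\emph{For every $k$, some neighborhood $\cU$ isolates $N$ for all $\tau G$ with $0<\tau\leq2k$.}

Since $\psi$ preserves $\alpha$, we have $df=-\iota_Yd\alpha$. Hence $f$ is invariant under $\psi$ and under the Reeb flow. Fix a compact neighborhood of $Z$ on which $f$ is defined, and let $U_\eta$ be its subset $\{f\leq T+\eta\}$. For small $\eta$ these are invariant compact neighborhoods shrinking to $Z$. At a critical point of $f$ we have $Y=fR$, so critical values of $f$ are periods. As the spectrum is discrete, $f$ has no critical point in $U_\eta\setminus Z$ for small $\eta$.

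Let $\cU=[r_0-\eta,r_0+\eta]\times U_\eta$. The field
$$
X_G=h_0'(r)R\mp(Y-TR)
$$
is tangent to the levels $\{r\}\times U_\eta$. Now $Y-TR$ is the contact vector field of $f-T$, whose $2$-jet vanishes along $Z$. So the $1$-jet of $Y-TR$ vanishes along $Z$, and the restrictions of $X_G$ to the levels tend to zero in $C^1$ as $\eta\to0$. By Yorke's estimate \cite{Y}, for small $\eta$ all closed orbits of $X_G$ in $\cU$ of period at most $2k$ are constant. At a critical point of $G$ in $\cU$ we have $df=0$, hence $f=T$ and $r=r_0$. This proves Step~1.

\smallskip
\textbf{Step 2: }\emph{Reduction to $\tau G$ with $\tau$ small.}

Replace loops $x(t)$ by $\psi_{\mp kt}(x(t))$, and likewise for cylinders. Replace maps $u\colon P\to\cU$ by $\psi_{\mp k\theta}(u)$. Transport the almost complex structures and perturbations in the same way. This turns the equations for $kH$ into those for $kG$. It conjugates the linearized operators, and so it respects the canonical coherent orientations. Along $Z$ the linearizations of $\psi_t$ and of the flow of $TR$ agree, so the loop $d\psi_t$ has mean index $\Delta$. Together with Step~1 and (L3) we obtain isomorphisms
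$$
HF_{j\pm k\Delta}(kH,N)\cong HF_j(kG,N)\cong HF_j(\tau G,N),\qquad 0<\tau\leq k .
$$
They carry the product for the pair $kH$, $2kH$ to the product for the pair $\tau G$, $2\tau G$. For small $\tau$ the last group is the local Morse cohomology of $G$ at $N$ in degree $n-j$.

\smallskip
\textbf{Step 3: }\emph{Proof of {\rm (i)}.}

Here $N$ is the set of minima of $G$ on $\cU$. Extend $G-h_0(r_0)$ to a function $\widetilde G$ on $\widehat W$ that is positive off $N$ and equals $r$ near infinity. Then $0$ is an isolated critical value. For small $\tau$ we have $HF_*(\tau\widetilde G)\cong H^{n-*}(\widehat W)$, and $*$ is the cup product. The largest action value is $0$, and the projection
$$
HF(\tau\widetilde G)\longrightarrow HF^{[0]}(\tau\widetilde G)=HF(\tau G,N)
$$
is compatible with products. In Morse theory it is the restriction to a small sublevel set of $\widetilde G$. Thus the images $e_\tau$ of the class $1$ are non-zero of degree $n$, correspond to each other under continuation, and satisfy $e_\tau*e_\tau=e_{2\tau}$. Let $s_k$ be the class that corresponds to $e_\tau$ in Step~2.

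\smallskip
\textbf{Step 4: }\emph{Proof of {\rm (ii)}.}

For every $t\in[0,1]$, the function $h_0(r)-((1-t)r+t)(f-T)$ has critical set $N$ in $\cU$. So $G$ has the same local Morse cohomology as $h_0(r)-(f-T)$, namely $H^*(U_\eta,\partial U_\eta;\Q)$. Since $U_\eta$ is a compact oriented manifold, this group is non-zero in degree $2n-1$. By Step~2 this corresponds to the degree $\Delta+n-(2n-1)$.
\end{proof}

\section{Proof of Theorem A}

In \ref{ss:two} and \ref{ss:orbits} we keep the assumptions of Section~\ref{s:floer}, and we fix a flat minimum $Z$ of period $T$ and mean index $\Delta$. Displaceability enters only in \ref{ss:disp}.

Choose $H=h(r)$ with the following properties.
\begin{itemize}
\item $h$ is constant on $(0,\frac14]$, $h''<0$ on $(\frac14,\frac12)$, and $h''>0$ on $(\frac12,3)$.
\item $h'(1)=-T$, $h(2)=h'(2)=0$, and $h(\frac14)>T+h(1)$.
\item $h$ is linear on $[3,\infty)$, and no positive integer multiple of its slope is a period.
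\end{itemize}
The inequality is achieved by making $h$ steep near $r=\frac12$. All $kH$, $k\geq1$, are admissible. Put $c=-T-h(1)<0$. The function $rh'-h$ has derivative $rh''$. It is therefore less than $c$ on $(0,\frac12]$ and strictly increasing on $[\frac12,3]$, with values $c$ at $r=1$ and $0$ at $r=2$. Consequently,
\begin{equation}\label{e:where}
\text{all $1$-periodic orbits of $kH$ with action in $(kc,0)$ lie in $\{1<r<2\}$.}
\end{equation}

\subsection{Two lemmas on action windows}\label{ss:two}

\begin{lemma}\label{l:square}
For every $x\in HF^{(a,b]}(kH)$ there is a class $z\in HF^{(2a,2b]}(2kH)$ with $\bar z=\bar x*\bar x$.
\end{lemma}

The product $x*x$ itself is only defined in the shorter window $(a+b,2b]$. We correct it by the formula that defines the Pontryagin square in topology.

\begin{proof}
Use the same perturbation of $kH$ and the same almost complex structure at both inputs, and let $m$ be the product on chain level. The product with exchanged inputs is defined by the pull-back of the Floer data under the deck involution of $P$. This involution preserves $\beta$, and it rotates the output end by half a turn. Since $H$ is autonomous, we can undo the rotation through data that are all small perturbations of $kH\otimes\beta$. A generic such path between the two sets of data gives a bilinear map $m'$ with
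\begin{equation}\label{e:comm}
\partial m'(p,q)+m'(\partial p,q)+m'(p,\partial q)=m(p,q)+m(q,p) .
\end{equation}
Given $\delta>0$, take the perturbations so small that $m$ and $m'$ raise the total action by less than $\delta$, and that all actions are within $\delta$ of the unperturbed ones.

Represent $x$ by a chain $p$ of action at most $b+\delta$ whose boundary $q=\partial p$ has action at most $a+\delta$. Put
$$
z=m(p,p)+m'(p,q).
$$
We work over $\Z_2$, so \eqref{e:comm} and $\partial q=0$ give
$$
\partial z=\big(m(q,p)+m(p,q)\big)+\big(m(p,q)+m(q,p)+m'(q,q)\big)=m'(q,q).
$$
Thus $z$ has action at most $2b+3\delta$, and $\partial z$ has action at most $2a+3\delta$. There are only finitely many action values, so for small $\delta$ the chain $z$ defines a class in $HF^{(2a,2b]}(2kH)$. The term $m'(p,q)$ has action at most $a+b+3\delta$. Since $a<b$, it does not contribute to $\bar z$.
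\end{proof}

The next lemma adapts an argument from \cite[Section 3]{GS}.

\begin{lemma}\label{l:bars}
Assume that $SH(W;\Z_2)=0$. There is a constant $C>0$ such that the natural map
$$
HF^{(a,b]}(kH)\longrightarrow HF^{(a+C,b+C]}(kH)
$$
is zero for all $k\geq1$ and all $a<b<-C$.
\end{lemma}

\begin{proof}
Let $L=L(r)$ vanish for $r\leq3$, satisfy $L''>0$ on $(3,4)$, and be linear for $r\geq4$. For all but countably many slopes, $L$ and all $kH+L$ are admissible. Let $e\in HF^{(-\infty,0]}(L)\cong H^{n-*}(W)$ be the unit. Since $SH(W)=0$, we can fix the slope so large that $e$ maps to zero in $HF(L)$. Choose $C>0$ larger than all action values of $L$.

The functions $kH$ and $L$ Poisson commute. Hence there are products
$$
HF^{(a,b]}(kH)\otimes HF^{(-\infty,t]}(L)\longrightarrow HF^{(a+t,b+t]}(kH+L),
$$
natural in $t$. For $t=0$, multiplication by $e$ is the monotone continuation map. Since $e$ becomes zero at $t=C$, it follows that the composition
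$$
HF^{(a,b]}(kH)\longrightarrow HF^{(a+C,b+C]}(kH)\longrightarrow HF^{(a+C,b+C]}(kH+L)
$$
vanishes.

It remains to see that the second map is injective. All orbits of $kH$ and of $kH+L$ with negative action lie in $\{r<2\}$. Choose the perturbations to agree, and the monotone homotopy to be constant, on $\{r\leq3\}$. Since $b+C<0$, both complexes then have the same generators. The stationary solutions contribute the identity to the continuation map, and all other solutions lower the action strictly. So this map is an isomorphism of complexes.
\end{proof}

\subsection{Orbits of small mean index}\label{ss:orbits}

\begin{proposition}\label{p:main}
If $SH(W;\Z_2)=0$, then assertions {\rm (i)} and {\rm (ii)} of Theorem~A hold for $\alpha$ and $Z$.
\end{proposition}

\begin{proof}
Lemma~\ref{l:local}\,(i), (L1) and (L2) give non-zero classes $s_k\in HF^{[kc]}_{n-k\Delta}(kH)$ with $s_k*s_k=s_{2k}$. Choose $\ell>0$ with $HF^{[c]}(H)=HF^{(c-\ell,c]}(H)$. By Lemma~\ref{l:square} and induction, for every power $k$ of $2$ there is a class
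$$
x_k\in HF^{(kc-k\ell,\,kc]}(kH)\qquad\text{with}\qquad \bar x_k=s_k .
$$
Let $C$ be as in Lemma~\ref{l:bars}, and take $k$ so large that $k\ell>C$ and $kc<-C$. For small $\eta$, the map
$$
HF^{(kc-k\ell,\,kc]}(kH)\longrightarrow HF^{(kc-\eta,\,kc+C]}(kH)
$$
factors through $HF^{(kc-k\ell+C,\,kc+C]}(kH)$, and so it is zero. Hence $s_k$ lies in the kernel of the second map of the exact sequence
$$
HF^{(kc,\,kc+C]}_{n+1-k\Delta}(kH)\longrightarrow HF^{[kc]}_{n-k\Delta}(kH)\longrightarrow HF^{(kc-\eta,\,kc+C]}_{n-k\Delta}(kH).
$$
The first group is therefore non-zero. By (F), $kH$ has an orbit with action in $(kc,kc+C]$ and mean index at least $1-k\Delta$.

By \eqref{e:where} this orbit lies on a level $r\in(1,2)$, where $-T<h'(r)<0$. So it is a closed Reeb orbit $\gamma$ traversed backwards, with $T(\gamma)=-kh'(r)<kT$, and its mean index is $-\Delta(\gamma)$. Thus $\Delta(\gamma)\leq k\Delta-1$. Moreover,
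$$
kT-T(\gamma)=k\int_1^rh''(t)\,dt\leq k\int_1^r t\,h''(t)\,dt\leq C,
$$
because the last integral expression is the action of the orbit minus $kc$. This proves (i).

In the situation of (ii), suppose that $\Delta\leq0$. Then the orbit $\gamma$ satisfies
$$
\Delta(\gamma)\geq\frac{\Delta}{T}\,T(\gamma)\geq k\Delta ,
$$
which contradicts (i). Hence $\Delta>0$, and all ratios $\Delta(\gamma)/T(\gamma)$ are positive.
\end{proof}

\subsection{Displaceability and the end of the proof}\label{ss:disp}

The following facts are known.

\begin{lemma}\label{l:disp}
Let $W$ be the filling of a displaceable exact contact embedding of $\Sigma$. Then $W$ is a Liouville filling with $SH(W;\Z_2)=0$, and the restriction $H^*(W)\to H^*(\Sigma)$ is injective for all coefficients.
\end{lemma}

\begin{proof}
After adding an exact form to $\lambda$, and changing its sign if necessary, $\lambda|_\Sigma$ is a contact form with the given coorientation. By Stokes' theorem the Liouville field points out of $W$. The Rabinowitz Floer homology of a displaceable hypersurface vanishes \cite[Theorem 1.2]{CF}. It depends only on $W$ \cite[Proposition 3.1]{CFO}, and it vanishes if and only if $SH(W)$ does \cite[Section 13]{R}. These results do not use a grading.

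Cut off the isotopy, and replace $V$ by the completion of a Liouville domain that contains $W$ and the support of the isotopy. By Step~1 in the proof of \cite[Lemma 3.4]{FSK}, the isotopy displaces all of $W$. The inclusion $W\to V$ is thus homotopic to a map into $V\setminus W$. Hence the map
$$
H^*(W,\Sigma)\cong H^*(V,V\setminus\operatorname{int}W)\longrightarrow H^*(V)\longrightarrow H^*(W)
$$
is zero. The sequence of the pair $(W,\Sigma)$ now gives the injectivity.
\end{proof}

\begin{proof}[Proof of Theorem A]
The class $c_1(W)$ restricts to $c_1(\xi)$, so it is torsion by Lemma~\ref{l:disp}. Moving the boundary of $W$ inside $\widehat W$, we can assume that it carries the given form $\alpha$. This does not change $SH(W)$. The closed Reeb orbits are torsion in homology, so their mean indices agree with those used in Section~\ref{s:floer}. Now apply Proposition~\ref{p:main}.
\end{proof}

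\section{Links of singularities}

Throughout this section $(X,0)$ is a normal isolated singularity of dimension $n\geq2$ whose link has torsion first Chern class.

\subsection{A contact form on the link}
We use McLean's normal form for a neighborhood of the exceptional divisor. It is constructed in \cite[Section 5]{M3}, based on \cite[Section 5]{M1}.

\begin{proposition}[McLean]\label{p:mclean}
For a suitable resolution, a neighborhood $U$ of $E$ carries a symplectic form $\omega$, deformation equivalent to a K\"ahler form, with a primitive $\lambda$ on $U\setminus E$. There are numbers $\kappa_i>0$ and, for all small $\varepsilon>0$, tubular neighborhoods $U_i\subset U$ of $E_i$ with proper smooth functions $\rho_i\colon U_i\to[0,\varepsilon)$ vanishing exactly on $E_i$, such that the following hold.
\begin{itemize}
\item[{\rm (a)}] The field $Y_i=X_{\rho_i}$ generates an $\R/\Z$-action that rotates the normal discs of $E_i$ once in the positive direction. It preserves $U_i\cap U_j$ and $\rho_j$. The resulting torus action on each intersection $\bigcap_{i\in I}U_i$ is free away from $E$.
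\item[{\rm (b)}] $\lambda(Y_i)=\kappa_i+\rho_i$ on $U_i\setminus E$.
\item[{\rm (c)}] Let $g\colon(0,\varepsilon)\to[0,\infty)$ be smooth, with $g=-\log$ near $0$, $g''>0$ on $(0,\frac\varepsilon2)$, and $g=0$ on $[\frac\varepsilon2,\varepsilon)$. Put $F=\sum_ig(\rho_i)$, each term being extended by zero. Then $\lambda$ is a contact form on all sufficiently high levels of $F$, and these are contactomorphic to the link.
\end{itemize}
\end{proposition}

Take $\varepsilon$ so small that no $E_i$ is covered by the sets $U_j$ with $j\neq i$. For small $\rho_*>0$ put
$$
\Sigma=\{F=g(\rho_*)\},\qquad\alpha=\lambda|_\Sigma,\qquad T_i=\kappa_i+\rho_* .
$$
Since $g\geq0$, we have $\rho_i\geq\rho_*$ on $\Sigma\cap U_i$. The index computation in the next lemma is also due to McLean. We repeat it because we need the exact inequality for the periods.

\begin{lemma}\label{l:link}
\begin{itemize}
\item[{\rm (i)}] To every closed Reeb orbit $\gamma$ of $\alpha$ belongs a non-zero vector $v=(v_i)$ of non-negative integers with
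$$
\Delta(\gamma)=2\sum_iv_iA_i,\qquad T(\gamma)\geq\sum_iv_iT_i .
$$
The vector $v$ determines $T(\gamma)$, and $T(\gamma)=T_i$ if $v$ is the $i$-th unit vector. In particular, $\alpha$ has discrete spectrum.
\item[{\rm (ii)}] Every closed Reeb orbit is torsion in $H_1(\Sigma;\Z)$ and has unipotent linearized return map.
\item[{\rm (iii)}] $Z_i=\Sigma\cap\{\rho_i=\rho_*\}$ is a flat minimum of period $T_i$ and mean index $2A_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w_i=-g'(\rho_i)\geq0$. By (b), the Reeb field is a positive multiple of $X_{-F}=\sum_iw_iY_i$. The functions $\rho_i$ are constant along its orbits. By (a), an orbit of $X_{-F}$ closes up at time $t>0$ if and only if all $v_i=tw_i$ are integers. Its Reeb period is then
$$
T(\gamma)=\sum_iv_i(\kappa_i+\rho_i)\geq\sum_iv_iT_i .
$$
Fix $v$. For $v_i>0$, the equation $-g'(\rho_i)=v_i/t$ determines $\rho_i$ as a strictly increasing function of $t$. For $v_i=0$, the $i$-th term of $F$ vanishes. So the equation $F=g(\rho_*)$ determines $t$, and with it $T(\gamma)$. For the $i$-th unit vector it gives $\rho_i=\rho_*$.

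By (b), the derivative of $\rho_i$ along the Liouville field is $\kappa_i+\rho_i>0$. Hence $\{F>0\}$ deformation retracts onto $\Sigma$. In this set $\gamma$ is homologous to $\sum_iv_i\gamma_i$, where $\gamma_i$ is a meridian of $E_i$. Let $U'=E\cup\{F>0\}$. The classes $[E_i]\in H^2(U';\Q)$ are linearly independent by the negativity lemma \cite[Lemma 3.39]{KM}. So $H_2(U';\Q)$ surjects onto $H_2(U',U'\setminus E;\Q)$, which has the normal discs as a basis. It follows that the $\gamma_i$, and hence $\gamma$, are torsion.

The linearized flow of $X_{-F}$ along $\gamma$ is the composition of two paths. One is the linearization of the loop with winding vector $v$ in the torus. The other is $s\mapsto\mathrm{id}+s\sum_iY_i\otimes dw_i$, which is unipotent because $dw_i(Y_j)=0$. So the return map is unipotent, and $\Delta(\gamma)=\sum_iv_i\Delta_i$, where $\Delta_i$ is the mean index of the linearized $i$-th circle action along $\gamma_i$. In a trivialization that extends over the normal disc, this loop has mean index $2$. By \eqref{e:disc}, some power $K_{\widetilde X}^{\otimes q}$ has a nowhere vanishing smooth section off $E$ that winds $q(A_i-1)$ times along $\gamma_i$ relative to that trivialization. Therefore $\Delta_i=2+2(A_i-1)=2A_i$. This proves (i) and (ii).

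By (b) we have $L_{Y_i}\lambda=d\rho_i-d\rho_i=0$. So the $i$-th action preserves $\Sigma\cap U_i$ and $\alpha$. The function $f=\alpha(Y_i)=\kappa_i+\rho_i$ is at least $T_i$, with equality exactly on the compact set $Z_i$. For small $\rho_*$ this set is non-empty, as one sees near a point of $E_i$ outside the other $U_j$. On $\Sigma\cap U_i$ we have
$$
g(\rho_i)=g(\rho_*)-\sum_{j\neq i}g(\rho_j).
$$
Each term of the sum vanishes on $Z_i$, and it does so to infinite order because $g$ is flat wherever it is zero. Since $g'(\rho_*)\neq0$, the function $f-T_i$ also vanishes to infinite order on $Z_i$. This proves (iii).
\end{proof}

\subsection{Symplectic homology of arbitrary fillings}

\begin{proposition}\label{p:fill}
Let $W$ be a Liouville filling of the link with $c_1(W)$ torsion.
\begin{itemize}
\item[{\rm (i)}] If $(X,0)$ is not log terminal, then $SH(W;\Z_2)\neq0$.
\item[{\rm (ii)}] If $(X,0)$ is log terminal, then
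$$
\min\{j\mid SH^+_j(W;\Q)\neq0\}=2\md(X,0)+3-n .
$$
\end{itemize}
\end{proposition}

\begin{proof}
We can assume that $\partial W$ carries the form $\alpha$ of Lemma~\ref{l:link}.

(i) Choose $i$ such that $A_i/T_i$ is minimal. Then $A_i\leq0$, so every closed Reeb orbit satisfies
$$
\Delta(\gamma)=2\sum_jv_jA_j\geq\frac{2A_i}{T_i}\sum_jv_jT_j\geq\frac{2A_i}{T_i}\,T(\gamma).
$$
Thus $\Delta(\gamma)/T(\gamma)$ attains its minimum on $Z_i$, while $\alpha$ is not index-positive. Proposition~\ref{p:main} shows that $SH(W;\Z_2)\neq0$.

(ii) We use rational coefficients. Put $A=\min_iA_i>0$ and $j_0=2A-n+1=2\md(X,0)+3-n$. Every closed orbit has $\Delta(\gamma)\geq2A$, with equality only if $v$ is the $i$-th unit vector for some $i$ with $A_i=A$. By (S1), all groups $SH^{(a,b]}_j(W)$ with $a\geq0$ and $j<j_0$ vanish.

Among the indices with $A_i=A$, choose one for which $T=T_i$ is largest. By Lemma~\ref{l:local}\,(ii), (L1) and (S2), the group $SH^{[T]}_{j_0}(W)$ is non-zero in some free homotopy class $\mathfrak c$. By (S1), this class contains an orbit of mean index $2A$.

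An orbit with unipotent return map has even integral mean index in every symplectic trivialization along it. Passing to our trivialization of a power of the canonical bundle adds a number whose residue modulo $2$ depends only on the free homotopy class in $W$, and is zero for the trivial class. Hence all mean indices in the class $\mathfrak c$ lie in $2A+2\Z$. By the choice of $T$, the orbits in $\mathfrak c$ of period greater than $T$ therefore have mean index at least $2A+2$. So in the class $\mathfrak c$, (S1) gives exact sequences
$$
SH^{(0,T]}_{j_0}\longrightarrow SH^{[T]}_{j_0}\longrightarrow SH^{(0,T-\eta]}_{j_0-1}=0,\qquad
0=SH^{(T,\infty]}_{j_0+1}\longrightarrow SH^{(0,T]}_{j_0}\longrightarrow SH^+_{j_0}.
$$
They show that $SH^+_{j_0}(W)$ is non-zero in the class $\mathfrak c$.
\end{proof}

\begin{corollary}\label{c:fill}
Let $W$ be a Liouville filling of the link with $c_1(W)$ torsion and $SH(W;\Z_2)=0$. Let $d$ be the largest integer with $H^d(W;\Q)\neq0$. Then $(X,0)$ is log terminal, $d$ is even, and $\md(X,0)=n-1-\frac d2$.
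\end{corollary}

\begin{proof}
By Proposition~\ref{p:fill}\,(i), all $A_i$ are positive. Lemma~\ref{l:link} then shows that orbits of bounded mean index have bounded period. By (S1), each group $SH_j(W;\Z)$ is therefore computed in a bounded action window, so it is finitely generated. Since $SH(W;\Z_2)=0$, the universal coefficient theorem shows that these groups are finite. Hence $SH(W;\Q)=0$.

By (S3), the lowest degree of $SH^+(W;\Q)$ is $n+1-d$. Comparing with Proposition~\ref{p:fill}\,(ii) gives the formula. Also by (S3), the class $\mathfrak c$ in the preceding proof is trivial. So $2A$ is an even integer, and $d=2n-2A$ is even.
\end{proof}

\section{Proof of Theorem B and Corollary C}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{l:disp}, the filling satisfies the assumptions of Corollary~\ref{c:fill}. So $(X,0)$ is log terminal, $d$ is even, and $\md(X,0)=n-1-\frac d2$. The contact form of Lemma~\ref{l:link} is index-positive.

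The link of a log terminal singularity has finite fundamental group \cite{B}. Hence $H^{2n-2}(\Sigma;\Q)\cong H_1(\Sigma;\Q)=0$. Since $H^*(W;\Q)$ injects into $H^*(\Sigma;\Q)$ and $d$ is even, we obtain $d\leq2n-4$. Thus $\md(X,0)\geq1$, and the singularity is terminal. If $\Sigma$ is a rational homology sphere, the same injection gives $d=0$.
\end{proof}

For Corollary~C we need Zhou's theorem. A contact manifold of dimension $2n-1$ with $c_1(\xi)=0$ is \emph{asymptotically dynamically convex} if there are non-degenerate contact forms $\alpha_1\geq\alpha_2\geq\dots$ and numbers $D_j\nearrow\infty$ such that all contractible Reeb orbits of $\alpha_j$ of period less than $D_j$ satisfy $\mu_{CZ}+n-3>0$.

\begin{theorem}[{Zhou \cite[Theorem 1.1]{Z}}]\label{t:zhou}
Let $\Sigma$ be simply connected and asymptotically dynamically convex, of dimension at least $5$. Let $W$ and $W'$ be Liouville fillings with vanishing first Chern class. If $SH(W;\Z_2)=0$, then $SH(W';\Z_2)=0$.
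\end{theorem}

The theorem is stated in \cite{Z} over $\Z$. Its proof, in \cite[Section 3]{Z}, establishes the implication for each field separately.

\begin{proof}[Proof of Corollary C]
We begin with complete intersections of dimension $n\geq3$. The link $\Sigma$ is then simply connected \cite{L}, and $c_1(\xi)=0$. Suppose that $W$ is either the filling of a displaceable exact contact embedding, or a Stein filling with $SH(W;\Z_2)=0$. We claim that in both cases
$$
c_1(W)=0,\qquad SH(W;\Z_2)=0,\qquad\md(X,0)\geq1 .
$$
In the first case this follows from Lemma~\ref{l:disp} and Theorem~B. In the second case $W$ has the homotopy type of a complex of dimension at most $n<2n-2$. So $H^2(W,\Sigma;\Z)\cong H_{2n-2}(W;\Z)=0$, which gives $c_1(W)=0$. Corollary~\ref{c:fill} with $d<2n-2$ then gives $\md(X,0)\geq1$.

All closed orbits of the form $\alpha$ of Lemma~\ref{l:link} thus have mean index at least $4$. Let $\alpha_j$ be a sufficiently small non-degenerate perturbation of $(1+\frac1j)\alpha$. Its orbits of period less than $j$ have mean index greater than $3$, and hence $\mu_{CZ}+n-3>1$. So $\Sigma$ is asymptotically dynamically convex.

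The Milnor fibre $M$ is a Stein filling of $\Sigma$ with $c_1(M)=0$, so Theorem~\ref{t:zhou} gives $SH(M;\Z_2)=0$. On the other hand, $X$ is not smooth, so the discriminant of its versal deformation is non-empty. A generic point of the discriminant corresponds to a fibre with one ordinary double point \cite{L}. The vanishing cycle of this double point is a Lagrangian sphere in $M$, and it is exact. By Viterbo's theorem \cite{V} this forces $SH(M;\Z_2)\neq0$, as in \cite[Theorem 6.3]{KvK}. This contradiction proves both assertions for complete intersections with $n\geq3$.

Now let $X$ be a surface or a $\Q$-Gorenstein threefold whose link has a displaceable exact contact embedding. By Theorem~B, $X$ is terminal and $\md(X,0)\geq1$. A terminal surface is smooth \cite[Theorem 4.5]{KM}, which settles the case $n=2$. A terminal threefold point of index $q>1$ has minimal discrepancy $1/q$ by \cite{Ka}. So for $n=3$ the index is $1$, and by Reid's theorem \cite[Corollary 5.38]{KM} $X$ is a hypersurface singularity. This case was excluded above.
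\end{proof}

\end{document}
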